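\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\LL}{\mathbb L}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\gl}{\mf{gl}}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Conf}{\mathbf X_\ell}

\title{\Large\bf An elementary approach to Gaudin Hamiltonians on unitarizable modules over classical Lie (super)algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
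\maketitle

\begin{abstract}
Let $M$ be a tensor product of unitarizable highest weight modules over $\gl(m|n)$, $\mf{spo}(2m|2n)$ or $\mf{osp}(2m|2n)$, of the kind considered by Cheong and Lam. They proved that the Gaudin Hamiltonians on $M$ are generically diagonalizable, with singular eigenvectors coming from finite-dimensional modules over classical Lie algebras. We give a short, self-contained proof that uses neither super duality nor Gaudin algebras. The eigenvectors are transported by an explicit product of odd matrix units, indexed by boxes of a Young diagram.
\end{abstract}

\section{Introduction}

The Gaudin model \cite{G} is a family of commuting operators on a tensor product of representations. Let $\cG$ be a finite-dimensional Lie (super)algebra with a nondegenerate even supersymmetric invariant form, and let $\Omega\in\cG\otimes\cG$ be the Casimir tensor of the form. Let $\ell\ge2$, and let $\Conf\subset\C^\ell$ be the set of points with distinct coordinates. For $z\in\Conf$, the Gaudin Hamiltonians on an $\ell$-fold tensor product of $\cG$-modules are
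\begin{equation}\label{H}
H^i=\sum_{j\ne i}\frac{\Omega^{(ij)}}{z_i-z_j},\qquad i=1,\dots,\ell,
\end{equation}
where $\Omega^{(ij)}$ acts in the $i$th and $j$th factors with the usual sign rule. They commute with each other and with the diagonal action of $\cG$.

One would like to know whether these operators have a basis of eigenvectors, and how to find it. For finite-dimensional modules over simple Lie algebras, the Bethe ansatz supplies eigenvectors \cite{FFR}, and Rybnikov \cite{Ry} proved that the whole Gaudin algebra is diagonalizable for generic $z$. Tensor powers of the natural $\gl(m|n)$-module were treated in \cite{MVY}. Cheong and Lam \cite{ChL1} dealt with unitarizable modules over $\cG=\gl(m|n)$, $\mf{spo}(2m|2n)$ and $\mf{osp}(2m|2n)$, by combining Rybnikov's theorem with super duality \cite{CL,CLW}. Our purpose is to prove their theorem directly.

For these three choices of $\cG$, let $\g_k$ be $\gl(k)$, $\mf{sp}(2k)$ and $\mf{so}(2k)$, respectively. Both $\cG$ and $\g_k$ lie in the superalgebra obtained from $\cG$ by increasing $m$ to $k$. This superalgebra contains $\gl(k|n)$, whose matrix units we denote by $E_{ab}$, with bars on the odd indices. Write $\bar\la$ for the polynomial weight of an $(m|n)$-hook partition $\la$, and $\one$ for the supertrace weight.

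\begin{thm}[Theorem \ref{transfer}]\label{intro1}
Let $\la^1,\dots,\la^\ell$ be $(m|n)$-hook partitions, $d_1,\dots,d_\ell\in\C$ and $d=\sum d_i$. Let $M$ (resp., $N_k$) be the tensor product of the irreducible modules over $\cG$ (resp., $\g_k$) with highest weights $\overline{\la^i}-d_i\one$ (resp., $\la^i-d_i\one$). Each singular weight of $M$ equals $\bar\mu-d\one$ for a hook partition $\mu$. For large $k$, the spaces $M$ and $N_k$ lie in a common module, in which
\[
A_\mu=\prod_{r>m}\ \prod_{c=1}^{\mu_r}E_{\bar c\,r}
\]
maps the singular space of weight $\mu-d\one$ in $N_k$ isomorphically onto that of weight $\bar\mu-d\one$ in $M$. It intertwines the Gaudin Hamiltonians up to explicit additive constants.
\end{thm}

From this we recover \cite[Theorem 1.2]{ChL1}. The two families of highest weights in the statement are recalled in Section \ref{families}.

\begin{thm}[Theorem \ref{main}]\label{intro2}
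Let $M$ be a tensor product of irreducible $\cG$-modules whose highest weights all belong to family I, or all belong to family II. For generic $z$, and for every real $z\in\Conf$, the Gaudin Hamiltonians are diagonalizable on $M$ and on its singular space $M^\sing$. Every eigenbasis of $M^\sing$ is obtained from singular eigenvectors in tensor products of finite-dimensional irreducible modules over the corresponding classical Lie algebras.
\end{thm}

The proof rests on one property of the modules: after a shift by a multiple of $\one$, their weights have nonnegative coordinates. This forces enough root vectors to act by zero that the comparison of $M$ with $N_k$ reduces to the relations of $\gl(1|1)$. We need no algebras of infinite rank, central extensions or parabolic categories, and we use neither the semisimplicity of polynomial modules nor the unitarizability of $M$. Beyond the root systems, the only inputs are the Poincar\'e--Birkhoff--Witt (PBW) theorem, the finite-dimensional representation theory of classical Lie algebras, and Chevalley's theorem on constructible sets.

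The individual devices are not new, although we prove what we use. Odd reflections go back to Penkov and Serganova \cite{PS}. Their effect on hook weights and the truncation of modules are familiar from \cite{CL,CLW,CW}, and the truncation of Casimir tensors appears in \cite{CaL,ChL1}. Lemma \ref{polar} is a form of the polarization of classical invariant theory. The Hermitian argument for real $z$ is standard; see \cite{MTV,Ry,ChL3}. The closest work after \cite{ChL1} is \cite{CCL1,ChL2,CCL2}, on general linear superalgebras. In particular, \cite{ChL2,CCL2} already perform odd reflections and truncations in an enlarged algebra of finite rank. They rely on the structure of the polynomial or parabolic categories and on theorems about Bethe algebras, and they obtain results on higher Hamiltonians that we do not address. The point here is that, for the theorem of \cite{ChL1}, nonnegativity of weights can replace all of this in the three types at once.

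Section \ref{pre} sets up the algebras and weights. Section \ref{nonneg} contains the facts about nonnegative modules. We compare the Hamiltonians in Section \ref{GH} and diagonalize them in Section \ref{diag}.

\medskip
\noindent{\bf Notations.} The ground field is $\C$, and $\Z_+=\{0,1,2,\dots\}$. A partition $\mu$ is identified with its set of boxes $(r,c)$, $1\le c\le\mu_r$, and $\mu'$ is its conjugate. It is a $(p|q)$-hook partition if $\mu_{p+1}\le q$. Changing the parity of a tensor factor affects neither singular spaces nor Hamiltonians, up to the evident identification, so we leave the parity of highest weight vectors unspecified.

\section{Preliminaries}\label{pre}

\subsection{Classical Lie superalgebras}

Let $\I(p|q)=\{1,\dots,p\}\cup\{\bar1,\dots,\bar q\}$. Unbarred indices are even, barred indices are odd, and $|a|\in\{0,1\}$ is the parity of $a$. Let $K$ be such a set, and let $V$ be the superspace with basis $\{v_a\}_{a\in K}$. In type $\mf a$, put $\g_K=\gl(V)$. In type $\mf c$ (resp., $\mf d$), let $\g_K$ be the Lie superalgebra preserving the natural skew-supersymmetric (resp., supersymmetric) form on $V\oplus V^*$. Thus $\g_{\I(m|n)}$ is $\cG$ and $\g_{\I(k|0)}$ is $\g_k$.

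Writing matrices in block form gives
\[
\g_K=\mf u^-\oplus\gl(V)\oplus\mf u^+,
\]
where $\mf u^\pm$ are subalgebras normalized by $\gl(V)$, and are zero in type $\mf a$. The diagonal matrix units $E_{aa}$ of $\gl(V)$ form a basis of a Cartan subalgebra, with dual basis $\ep_a$. For $a\ne b$, the root of $E_{ab}$ is $\ep_a-\ep_b$. Every root of $\mf u^\pm$ has the form $\mp(\ep_a+\ep_b)$, possibly with $a=b$.

A weight $\nu=\sum\nu_a\ep_a$ is \emph{supported in} $S\subseteq K$ if $\nu_a=0$ for all $a\notin S$. We put
\[
\deg\nu=\sum_a\nu_a,\qquad \one_S=\sum_{a\in S}(-1)^{|a|}\ep_a .
\]
The algebra $\g_S$ is the subalgebra of $\g_K$ spanned by the $E_{aa}$, $a\in S$, and the root vectors whose roots are supported in $S$.

We use the supertrace form in type $\mf a$, and half the supertrace form on $V\oplus V^*$ otherwise. Its Casimir tensor is
\begin{equation}\label{Omega}
\Omega_K=\sum_{a\in K}(-1)^{|a|}E_{aa}\otimes E_{aa}+\sum_\beta x^\beta\otimes x_\beta .
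\end{equation}
Here $\beta$ runs over all roots, and $x_\beta,x^\beta$ are root vectors for $\beta,-\beta$ with $\langle x_\beta,x^\beta\rangle=1$. We write $H^i_K$ for the corresponding Hamiltonians \eqref{H}.

\subsection{Shuffles and hook weights}

A \emph{shuffle} $\si$ of $K=\I(k|q)$ is a total order $<_\si$ which is the natural one on the even indices and on the odd indices. In the \emph{standard} shuffle $\st$, the even indices come first. A vector is \emph{$\si$-singular} if it is killed by
\[
\mf n^\si=\mf u^+\oplus\bigoplus_{a<_\si b}\C E_{ab}.
\]
Let $L^\si(\g_K,\xi)$ be the irreducible module generated by a $\si$-singular vector of weight $\xi$.

For a $(k|q)$-hook partition $\mu$, assign each box $(r,c)$ to whichever of $r$ and $\bar c$ comes first in $\si$. If only one of them lies in $K$, assign it to that one. Counting the boxes assigned to each index gives a weight
\[
\mu^\si=\sum_{(r,c)\in\mu}\ep_{\min_\si(r,\bar c)} .
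\]
If $\mu$ has at most $k$ rows, then $\mu^\st=\sum_r\mu_r\ep_r$, which we simply denote by $\mu$. Suppose that $I=\I(p|q)$ is an initial segment of $\si$. Then $\mu^\si$ is supported in $I$ exactly when $\mu$ is a $(p|q)$-hook partition, and in that case $\mu^\si$ may be computed in $I$.

\subsection{The unitarizable modules}\label{families}

Call a pair $(\la,d)$ \emph{admissible} if
\[
\begin{array}{ll}
d=0 &\text{in type }\mf a,\\
d\in\Z_+\text{ and }\la_1\le d &\text{in type }\mf c,\\
2d\in\Z_+\text{ and }\la_1+\la_2\le 2d\quad &\text{in type }\mf d.
\end{array}
\]
Let $I=\I(m|n)$, with the standard shuffle. For an $(m|n)$-hook partition $\la$, put
\[
\bar\la=\la^\st=\sum_{r=1}^m\la_r\ep_r+\sum_{c=1}^n\max(\la'_c-m,0)\,\ep_{\bar c}.
\]
The highest weights for $\cG=\g_I$ studied in \cite{ChL1}, where $\bar c$ is written $c-\frac12$, are the following.
\begin{itemize}
\item \emph{Family I} consists of the $\bar\la-d\one_I$ with $(\la,d)$ admissible. In type $\mf a$, these are the highest weights of the irreducible polynomial modules.
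\item \emph{Family II}, in types $\mf c$ and $\mf d$, consists of the $\bar\la+d\one_I$ with $(\la',d)$ admissible for the other of these two types.
\end{itemize}

\section{Nonnegative modules}\label{nonneg}

In this section $K=\I(k|q)$ and $J=\I(k|0)$. Given $d\in\C$ and a $\g_K$-module $X$, let $X[\nu]$ be the weight space of weight $\nu-d\one_K$. We call $X$ \emph{nonnegative of level $d$} if it is the sum of the $X[\nu]$ with all $\nu_a\in\Z_+$. Tensor products of nonnegative modules are nonnegative, and the levels add.

From now on $X$ is nonnegative of level $d$, and $X^\si[\nu]$ is the space of $\si$-singular vectors in $X[\nu]$. Everything follows from two observations. First,
\begin{equation}\label{kill}
x_\beta X[\nu]=0\quad\text{if $\nu+\beta$ has a negative coordinate.}
\end{equation}
Second, if $a$ and $b$ have opposite parities, then $\one_K(E_{aa}+E_{bb})=0$, so
\begin{equation}\label{gl11}
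E_{ab}^2=E_{ba}^2=0,\qquad E_{ab}E_{ba}+E_{ba}E_{ab}=\nu_a+\nu_b\quad\text{on }X[\nu].
\end{equation}

\subsection{Truncation}

For $S\subseteq K$, let $X_S$ be the sum of the $X[\nu]$ with $\nu$ supported in $S$. This is a nonnegative $\g_S$-module of level $d$. For nonnegative $X$ and $Y$, we have $(X\otimes Y)_S=X_S\otimes Y_S$.

\begin{lem}\label{trunc}
\begin{enumerate}
\item[\rm(i)] If $S$ is an initial segment of $\si$, then a vector of $X_S$ is $\si$-singular for $\g_S$ if and only if it is $\si$-singular for $\g_K$.
\item[\rm(ii)] If $X$ is irreducible and $X_S\ne0$, then $X_S$ is an irreducible $\g_S$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A root of $\mf n^\si$ which is not supported in $S$ has a negative coordinate outside $S$. Its root vector kills $X_S$ by \eqref{kill}.

(ii) Grade $\g=\g_K$ and $X$ by the sum of the coordinates outside $S$. Then $X$ has no negative part, and $X_S$ is its part of degree zero. The degree zero part of $\g$ is spanned by $\g_S$ and the $E_{ab}$ with $a,b\notin S$. The latter act on $X_S$ by scalars, which vanish for $a\ne b$ by \eqref{kill}. For a nonzero homogeneous weight vector $v\in X_S$, the PBW theorem therefore gives $X=U(\g^{>0})U(\g_S)v$. Taking degree zero, we get $X_S=U(\g_S)v$.
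\end{proof}

\begin{lem}\label{polar}
Suppose that $X[\nu]\ne0$, $\deg\nu\le k$ and $\nu_{\bar c}>0$. Then $E_{r\bar c}$ is injective on $X[\nu]$ for some $r\in J$.
\end{lem}

\begin{proof}
Since $\deg\nu\le k$, some $r\in J$ has $\nu_r=0$. By \eqref{kill}, $E_{\bar cr}$ kills $X[\nu]$. Hence $E_{\bar cr}E_{r\bar c}=\nu_{\bar c}$ on $X[\nu]$ by \eqref{gl11}.
\end{proof}

\subsection{Odd reflections}

\begin{lem}\label{odd}
Let $a,b$ have opposite parities, with $a$ immediately before $b$ in $\si$. Let $\tau$ be the shuffle obtained by exchanging them, and put $h=\nu_a+\nu_b$. If $h=0$, then $X^\si[\nu]=X^\tau[\nu]$. If $h\ne0$, then
\[
E_{ba}:X^\si[\nu]\longrightarrow X^\tau[\nu-\ep_a+\ep_b]
\]
is an isomorphism with inverse $h^{-1}E_{ab}$.
\end{lem}

\begin{proof}
Write $\mf n^\si=\mf m\oplus\C E_{ab}$ and $\mf n^\tau=\mf m\oplus\C E_{ba}$. Here $\mf m$ is the sum of $\mf u^+$ and the strictly block upper triangular matrices for the blocks $\{a,b\}$ and $\{s\}$, $s\ne a,b$. Both $E_{ab}$ and $E_{ba}$ normalize $\mf m$, so they preserve the space of vectors killed by $\mf m$.

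If $h=0$, both kill $X[\nu]$ by \eqref{kill}, and the claim follows. If $h\ne0$, then $E_{ba}^2=E_{ab}^2=0$ shows that they map the two singular spaces into each other. By \eqref{gl11}, both composites are multiplication by $h$.
\end{proof}

For a shuffle $\si$ and a partition $\mu$ with at most $k$ rows, define
\begin{equation}\label{A}
A_\mu=\prod_{(r,c)\in\mu,\ c\le q,\ \bar c<_\si r}E_{\bar cr}\ \in\ U(\g_K).
\end{equation}
The factors anticommute, so their order affects only the sign.

\begin{prop}\label{hook}
\begin{enumerate}
\item[\rm(i)] The map $A_\mu:X^\st[\mu]\to X^\si[\mu^\si]$ is an isomorphism.
\item[\rm(ii)] If $X^\si[\nu]\ne0$ and $\deg\nu\le k$, then $\nu=\mu^\si$ for a partition $\mu$ with at most $k$ rows.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Pass from $\st$ to $\si$ by moving $\bar1$ leftwards into place, then $\bar2$, and so on. Each step exchanges an index $r$ with the index $\bar c$ immediately after it, and each pair with $\bar c<_\si r$ is exchanged exactly once.

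Consider one step, from $\rho$ to $\tau$. The indices before $r$ in $\rho$ are $1,\dots,r-1$ and $\bar1,\dots,\overline{c-1}$. So the boxes of $\mu$ assigned to $r$ or $\bar c$ are those of the form $(r,c')$ with $c'\ge c$, or $(r',c)$ with $r'>r$. Their number $h=\mu^\rho_r+\mu^\rho_{\bar c}$ is the hook length of $(r,c)$ if $(r,c)\in\mu$, and is zero otherwise. The exchange can reassign only the box $(r,c)$. Thus $\mu^\tau=\mu^\rho-\ep_r+\ep_{\bar c}$ in the first case and $\mu^\tau=\mu^\rho$ in the second. Lemma \ref{odd} gives an isomorphism $X^\rho[\mu^\rho]\to X^\tau[\mu^\tau]$, equal to $E_{\bar cr}$ or to the identity, respectively. The composite of these maps is $\pm A_\mu$.

(ii) Perform the exchanges backwards, starting from $X^\si[\nu]$. By Lemma \ref{odd}, we reach a nonzero space $X^\st[\eta]$ with $\deg\eta=\deg\nu$. An exchange preserves its own number $h$, so the forward exchanges lead from $\eta$ back to $\nu$. By the proof of (i), it suffices to show that $\eta$ is a partition.

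Let $0\ne v\in X^\st[\eta]$. Every $E_{r\bar c}$ kills $v$, so $\eta$ is supported in $J$ by Lemma \ref{polar}. Also $E_{r,r+1}v=0$, and $E_{r+1,r}^{\eta_r+1}v=0$ by \eqref{kill}. The representation theory of $\mf{sl}(2)$ gives $\eta_r\ge\eta_{r+1}$.
\end{proof}

\subsection{Irreducible modules}

\begin{lem}\label{irr}
Let $\la$ be a partition with at most $k$ rows, and let $d\in\C$. Then $\LL=L^\st(\g_K,\la-d\one_K)$ is nonnegative of level $d$. If $S$ is an initial segment of $\si$ and $\la^\si$ is supported in $S$, then $\LL_S\cong L^\si(\g_S,\la^\si-d\one_S)$.
\end{lem}

\begin{proof}
The vector $\bigotimes_c(v_1\wedge\dots\wedge v_{\la'_c})\in V^{\otimes\deg\la}$ has weight $\la$ and is killed by the $E_{ab}$ with $a<_\st b$. Twist $V^{\otimes\deg\la}$ by $-d$ times the supertrace, let $\mf u^+$ act by zero, and induce to $\g_K$. The induced module $U(\mf u^-)\otimes V^{\otimes\deg\la}$ is nonnegative of level $d$, and it contains an $\st$-singular vector of weight $\la-d\one_K$. Hence its subquotient $\LL$ is nonnegative.

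By Proposition \ref{hook}(i), $\LL^\si[\la^\si]\ne0$. This space lies in $\LL_S$, which is irreducible by Lemma \ref{trunc}(ii).
\end{proof}

\section{Gaudin Hamiltonians on nonnegative modules}\label{GH}

\begin{lem}\label{cas}
Let $X,Y$ be nonnegative $\g_K$-modules of levels $d,d'$, and let $S\subseteq K$. On $X_S\otimes Y_S$ we have
\[
\Omega_K=\Omega_S+dd'\sum_{a\notin S}(-1)^{|a|}.
\]
\end{lem}

\begin{proof}
If a root $\beta$ is not supported in $S$, then $\beta$ or $-\beta$ has a negative coordinate outside $S$. So $x^\beta\otimes x_\beta$ kills $X_S\otimes Y_S$. For $a\notin S$, the operator $E_{aa}\otimes E_{aa}$ acts by $dd'$. Now apply \eqref{Omega}.
\end{proof}

Fix $I=\I(p|q)$ with any shuffle $\si$, together with $(p|q)$-hook partitions $\la^1,\dots,\la^\ell$ and $d_1,\dots,d_\ell\in\C$. Call $k$ \emph{large} if it is at least $2$, at least $p$, and at least the number of rows of every $\la^i$. For such $k$, put $J=\I(k|0)$ and $K=\I(k|q)$, and extend $\si$ to $K$ by placing $p+1,\dots,k$ last. Define
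\[
M=\bigotimes_{i=1}^\ell L^\si\big(\g_I,(\la^i)^\si-d_i\one_I\big),\qquad
N_k=\bigotimes_{i=1}^\ell L^\st(\g_J,\la^i-d_i\one_J),
\]
\[
X=\bigotimes_{i=1}^\ell L^\st(\g_K,\la^i-d_i\one_K).
\]
The set $I$ is an initial segment of $\si$, and $J$ is an initial segment of $\st$. So Lemma \ref{irr} identifies, factor by factor,
\[
M=X_I,\qquad N_k=X_J .
\]
These modules have level $\sum d_i$, and $M$ does not depend on $k$. Singular vectors refer to $\si$ in $M$ and to $\st$ in $N_k$. Finally, put
\[
\gamma_i=\sum_{j\ne i}\frac{d_id_j}{z_i-z_j},\qquad \widehat H^i_J=H^i_J+(p-q-k)\gamma_i .
\]

\begin{thm}\label{transfer}
Let $z\in\Conf$, and let $k$ be large.
\begin{enumerate}
\item[\rm(i)] For each $(p|q)$-hook partition $\mu$ with at most $k$ rows,
\[
A_\mu:N_k^\sing[\mu]\longrightarrow M^\sing[\mu^\si]
\]
is an isomorphism, and $H^i_IA_\mu=A_\mu\widehat H^i_J$ on $N_k^\sing[\mu]$ for all $i$.
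\item[\rm(ii)] If $M^\sing[\nu]\ne0$, then $\nu=\mu^\si$ for a $(p|q)$-hook partition $\mu$.
\item[\rm(iii)] If $\deg\nu\le k$, there is an injective map $B:M[\nu]\to N_k$ with $BH^i_I=\widehat H^i_JB$ for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{cas}, $H^i_K$ acts as $H^i_I+(k-p)\gamma_i$ on $M$ and as $H^i_J-q\gamma_i$ on $N_k$. Thus $H^i_I$ and $\widehat H^i_J$ are restrictions of the single operator $H^i_K-(k-p)\gamma_i$ on $X$, and this operator commutes with $U(\g_K)$. This gives the intertwining relations for any maps defined by elements of $U(\g_K)$.

(i) By Lemma \ref{trunc}(i), $N_k^\sing[\mu]=X^\st[\mu]$ and $M^\sing[\mu^\si]=X^\si[\mu^\si]$. Apply Proposition \ref{hook}(i).

(ii) We may increase $k$ so that $k\ge\deg\nu$. Then $\nu=\mu^\si$ by Lemma \ref{trunc}(i) and Proposition \ref{hook}(ii). Since $\nu$ is supported in $I$, $\mu$ is a $(p|q)$-hook partition.

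(iii) Each application of Lemma \ref{polar} preserves the degree and lowers the sum of the odd coordinates by one. So a product of elements $E_{r\bar c}$ maps $M[\nu]$ injectively into $X_J$.
\end{proof}

\begin{rem}
The proof of (i) uses only the nonnegativity of the factors of $X$, so it also gives the infinite-rank correspondence of \cite[Theorem 1.1]{ChL1}. The modules there are direct sums of nonnegative modules, and the Casimir tensors there are the normalized tensors $\Omega_S-dd'\sum_{a\in S}(-1)^{|a|}$. For a fixed $\mu$, the arguments of Lemmas \ref{trunc}(i) and \ref{cas} cut the index set down to a finite $K$. The weights $\widetilde\mu$, $\mu[m]$ and $\overline\mu[m]$ of \cite{ChL1} then become $\mu^\si$ for three shuffles of $K$.
\end{rem}

\section{Gaudin Hamiltonians on unitarizable modules}\label{diag}

\begin{lem}\label{herm}
If every $(\la^i,d_i)$ is admissible, then $N_k$ is finite-dimensional. There is a nonempty Zariski open set $U_k\subseteq\Conf$ such that the $H^i_J$ are diagonalizable on $N_k$ whenever $z\in U_k$ or $z$ is real.
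\end{lem}

\begin{proof}
The simple roots of $\g_J$ are the $\ep_r-\ep_{r+1}$, together with $-2\ep_1$ in type $\mf c$ and $-\ep_1-\ep_2$ in type $\mf d$. On the coroot of this additional root, $\la-d\one_J$ takes the value $d-\la_1$ or $2d-\la_1-\la_2$, respectively. So admissible pairs give dominant integral weights.

Each factor of $N_k$ therefore has an inner product for which the compact real form of $\g_J$ acts by skew-Hermitian operators. Our bilinear form is negative definite on that real form, so $\Omega_J=-\sum_s y_s\otimes y_s$ for a basis $\{y_s\}$ of it. Hence every $\Omega_J^{(ij)}$ is Hermitian. For real $z$, so is every $H^i_J$.

The diagonalizable matrices form a constructible set, by Chevalley's theorem applied to $(g,D)\mapsto gDg^{-1}$ with $D$ diagonal. So the $z\in\Conf$ for which all the $H^i_J$ are diagonalizable form a constructible set. It contains the real points, which are Zariski dense, and so it contains a nonempty open set.
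\end{proof}

For family I, the \emph{Lie algebra counterpart} of $\cG$ is $\gl(k)$, $\mf{sp}(2k)$ or $\mf{so}(2k)$ in type $\mf a$, $\mf c$ or $\mf d$. For family II, it is $\mf{so}(2k)$ in type $\mf c$ and $\mf{sp}(2k)$ in type $\mf d$.

\begin{thm}\label{main}
Let $M$ be an $\ell$-fold tensor product of irreducible $\cG$-modules whose highest weights all belong to family I, or all belong to family II.
\begin{enumerate}
\item[\rm(i)] On each weight space of $M$, the $H^i$ are simultaneously diagonalizable for all $z$ in a nonempty Zariski open subset of $\Conf$, and for all real $z\in\Conf$. Hence they are simultaneously diagonalizable on $M$ and on $M^\sing$ for all $z$ outside a countable union of hypersurfaces, and for all real $z\in\Conf$.
\item[\rm(ii)] For all sufficiently large $k$, a given singular weight space of $M$ is isomorphic to a singular weight space of a tensor product $N_k$ of finite-dimensional irreducible modules over the Lie algebra counterpart. The isomorphism is \eqref{A}, and for every $z\in\Conf$ it matches the eigenvectors, and hence the eigenbases, of the $H^i$ on the two sides. Every eigenbasis of $M^\sing$ is obtained from singular eigenvectors in the $N_k$ by means of these maps.
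\end{enumerate}
\end{thm}

\begin{proof}
For family I, we are in the setting of Section \ref{GH}, with $(p|q)=(m|n)$, $\si=\st$ on $I$, and admissible pairs $(\la^i,d_i)$.

For family II, reverse the parity of $V$. This identifies $\cG$ with the algebra $\g_{\I(n|m)}$ of the other orthosymplectic type, and it changes the signs of $\one$ and $\Omega$. The standard shuffle becomes the shuffle $\si$ with the odd indices first, and $\bar\la+d\one$ becomes $(\la')^\si-d\one$. So we are again in the setting of Section \ref{GH} with admissible pairs, and $H^i$ is replaced by $-H^i$.

(i) Given $\nu$, choose a large $k\ge\deg\nu$. Theorem \ref{transfer}(iii) identifies $M[\nu]$ with a subspace of $N_k$ invariant under the $H^i_J$, and Lemma \ref{herm} applies. The $H^i$ commute, so they are simultaneously diagonalizable. For the second assertion, take $z$ real or in $\bigcap_kU_k$, and restrict from $M$ to the invariant subspace $M^\sing$.

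(ii) The assertions about weight spaces are Theorem \ref{transfer}(i) and (ii), with $N_k$ finite-dimensional by Lemma \ref{herm}. An arbitrary eigenvector in $M^\sing$ has finitely many weight components, all with the same eigenvalue, and one $k$ serves for all of them. It therefore equals $\sum_\mu A_\mu w_\mu$, where the $w_\mu\in N_k^\sing[\mu]$ are eigenvectors with a common eigenvalue.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] Theorem \ref{main} contains Theorems 5.6 and 5.8 of \cite{ChL1}. The meaning of ``generic'' is the one their proof provides, since it too uses a rank $k$ depending on the weight space. If $M$ is finite-dimensional, a single $U_k$ suffices.
\item[(ii)] The statement of \cite[Theorem 5.8]{ChL1} labels the counterpart for family II by the same type as $\cG$. Its proof passes through the isomorphism exchanging $\mf c$ and $\mf d$, and so leads to the counterpart named above.
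\item[(iii)] By Lemma \ref{odd} and the proof of Proposition \ref{hook}, the inverse of $A_\mu$ is $\pm\prod h(r,c)^{-1}E_{r\bar c}$. The product runs over the boxes in \eqref{A}, and $h(r,c)$ is the hook length in $\mu$.
\end{enumerate}
\end{rem}

As an illustration, take family I with $m=1$, $n\ge1$ and $\mu=(3,1,1,1)$, so that $\bar\mu=3\ep_1+3\ep_{\bar1}$. Then $A_\mu=\pm E_{\bar12}E_{\bar13}E_{\bar14}$, with inverse $\pm\frac16E_{2\bar1}E_{3\bar1}E_{4\bar1}$. In type $\mf a$, this $A_\mu$ is the operator exhibited at the end of \cite{ChL1}. The same formula works in types $\mf c$ and $\mf d$.

\begin{thebibliography}{CCL2}

\bibitem[CCL1]{CCL1} B. Cao, W. K. Cheong and N. Lam, Quadratic and cubic Gaudin Hamiltonians and super Knizhnik--Zamolodchikov equations for general linear Lie superalgebras, J. Math. Phys. 66 (2025), 021702.

\bibitem[CCL2]{CCL2} B. Cao, W. K. Cheong and N. Lam, The Gaudin model and the super Bethe ansatz for unitarizable modules over the general linear Lie (super)algebra, arXiv:2609.14176.

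\bibitem[CaL]{CaL} B. Cao and N. Lam, Solutions of super Knizhnik--Zamolodchikov equations, arXiv:1905.10140.

\bibitem[CL]{CL} S.-J. Cheng and N. Lam, Irreducible characters of general linear superalgebra and super duality, Comm. Math. Phys. 298 (2010), 645--672.

\bibitem[CLW]{CLW} S.-J. Cheng, N. Lam and W. Wang, Super duality and irreducible characters of ortho-symplectic Lie superalgebras, Invent. Math. 183 (2011), 189--224.

\bibitem[CW]{CW} S.-J. Cheng and W. Wang, Dualities and representations of Lie superalgebras, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[ChL1]{ChL1} W. K. Cheong and N. Lam, Gaudin Hamiltonians on unitarizable modules over classical Lie (super)algebras, arXiv:2301.03138.

\bibitem[ChL2]{ChL2} W. K. Cheong and N. Lam, The Gaudin model for the general linear Lie superalgebra and the completeness of the Bethe ansatz, arXiv:2501.00401.

\bibitem[ChL3]{ChL3} W. K. Cheong and N. Lam, Bethe algebras for unitarizable modules over classical Lie (super)algebras and a duality, arXiv:2505.19661.

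\bibitem[FFR]{FFR} B. Feigin, E. Frenkel and N. Reshetikhin, Gaudin model, Bethe ansatz and critical level, Comm. Math. Phys. 166 (1994), 27--62.

\bibitem[G]{G} M. Gaudin, Diagonalisation d'une classe d'hamiltoniens de spin, J. Physique 37 (1976), 1087--1098.

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz, Ann. of Math. 170 (2009), 863--881.

\bibitem[MVY]{MVY} E. Mukhin, B. Vicedo and C. Young, Gaudin models for $\gl(m|n)$, arXiv:1404.3526.

\bibitem[PS]{PS} I. Penkov and V. Serganova, Cohomology of $G/P$ for classical complex Lie supergroups $G$ and characters of some atypical $G$-modules, Ann. Inst. Fourier 39 (1989), 845--873.

\bibitem[Ry]{Ry} L. Rybnikov, A proof of the Gaudin Bethe Ansatz conjecture, arXiv:1608.04625.

\end{thebibliography}

\end{document}
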